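\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ic}{\operatorname{IC}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\N}{\mathbb N}
\newcommand{\Kt}{\widetilde{K}}

\begin{document}
\title{Tame key polynomials via stabilizers of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dutta and Kuhlmann on complete sequences of key
polynomials for simple extensions of tame fields. Averaging with a trace shows that for
each ball around $x$ in the algebraic closure, there is a smallest extension of the base
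field that meets it. These extensions form a chain. The best approximations of $x$ in its
members yield the key polynomials, and its union is the implicit constant field. The same
argument covers the generalization to henselian base fields and the algebraic case.
\end{abstract}

\maketitle

\section{Introduction}
The valuations in this paper are Krull valuations of arbitrary rank. For a valued field
$(E,v)$ we write $vE$ for the value group, $Ev$ for the residue field, $\widetilde E$ for
the algebraic closure and $E^h$ for the henselization; $va$ and $av$ are the value and the
residue of an element $a$.

An extension of $v$ from $K$ to $K(x)$ is determined by the distances of $x$ from the
elements of $\Kt$. Key polynomials record, degree by degree, how close to $x$ these
elements can get. Dutta and Kuhlmann \cite{DK} showed that over a tame field, their roots
closest to $x$ can be chosen to generate a chain of fields, and they identified the union
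of this chain. Our purpose is to give a simpler proof. We start with the definitions
that enter the statement.

An algebraic extension $(L|K,v)$ of a henselian field is {\bf tame} if for each finite
subextension $M|K$,
\sn
(TE1) \ $\chara Kv$ does not divide $(vM:vK)$,\\
(TE2) \ $Mv|Kv$ is separable,\\
(TE3) \ $[M:K]=(vM:vK)[Mv:Kv]$.
\sn
A {\bf tame field} is a henselian field $(K,v)$ for which $(\Kt|K,v)$ is tame.

Let $(K(x)|K,v)$ be a simple extension, with $v$ extended to $\widetilde{K(x)}$. For a
subfield $E$ of $\Kt$, put $v(x-E):=\{v(x-c)\mid c\in E\}$. For nonconstant $f\in K[X]$,
let $\delta(f)$ be the largest of the values $v(x-c)$, where $c$ runs through the roots of
$f$; a root attaining it is a {\bf maximal root}. A monic nonconstant $Q\in K[X]$ is a
{\bf key polynomial} for $(K(x)|K,v)$ if $\delta(f)<\delta(Q)$ for all nonconstant
$f\in K[X]$ of degree less than $\deg Q$. A sequence of key polynomials is {\bf complete}
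if for each nonconstant $f\in K[X]$ it has a member $Q$ with $\deg Q\leq\deg f$ and
$\delta(f)\leq\delta(Q)$.

Now let $x$ be transcendental over $K$. The extension is {\bf valuation algebraic} if
$vK(x)/vK$ is torsion and $K(x)v|Kv$ is algebraic. It is {\bf weakly pure} if
$v(x-\Kt)$ has a maximum attained at an element of $K$, or if $x$ is a limit of a pseudo
Cauchy sequence of transcendental type in $K$. Its {\bf implicit constant field},
introduced in \cite{Ku}, is $\ic(K(x)|K,v):=K(x)^h\cap\Kt$.

\smallskip
The main theorem is \cite[Theorem 1]{DK}; we keep the numbering of its assertions.

\begin{theorem}\label{MT1}
Let $(K(x)|K,v)$ be a transcendental extension of a tame field. There are a nonempty
initial segment $S$ of $\N=\{1,2,\ldots\}$, an index set $\Omega$ which is empty or equal to
$\{\nu\mid\nu<\lambda\}$ for a limit ordinal $\lambda$, and monic irreducible polynomials
$Q_i$ $(i\in S)$ and $Q_\nu$ $(\nu\in\Omega)$ over $K$, such that:
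\begin{itemize}
\item[(i)] together, the $Q_i$ and $Q_\nu$ are a complete sequence of key polynomials for
$(K(x)|K,v)$;
\item[(ii)] $Q_1$ is linear;
\item[(iii)] $Q_i$ has a unique maximal root $a_i$, and $Q_\nu$ has a unique maximal root
$z_\nu$;
\item[(iv)] the fields $K(a_i)$ and the degrees $\deg Q_i$ increase strictly with $i$;
\item[(v)] the values $v(x-a_i)$ increase strictly with $i$;
\item[(vi)] $v(x-a_i)=\max v(x-K(a_i))$, except possibly when $i$ is the last element of
$S$ and $\Omega\neq\emptyset$;
\item[(vii)] if $S=\{1,\ldots,n\}$ and $\Omega=\emptyset$, then
$v(x-a_n)=\max v(x-\Kt)$;
\item[(viii)] if $\Omega\ne\emptyset$, then $S=\{1,\ldots,n\}$ for some $n$, all $Q_\nu$
have the same degree as $Q_n$, and $(z_\nu)_{\nu<\lambda}$ is a pseudo Cauchy sequence of
transcendental type in $K(a_n)$;
\item[(ix)] the field $L:=\ic(K(x)|K,v)$ equals $K(a_i\mid i\in S)$; in particular,
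$L=K(a_n)$ if $S=\{1,\ldots,n\}$;
\item[(x)] $Q_1,\ldots,Q_k$ is a complete sequence of key polynomials for $(K(a_k)|K,v)$,
for every $k\in S$.
\end{itemize}
Moreover, $(L(x)|L,v)$ is weakly pure. The extension $(K(x)|K,v)$ is valuation algebraic
exactly when $S=\N$ or $\Omega\ne\emptyset$, and then $(L(x)|L,v)$ is immediate. If
$S=\N$, then $(a_i)_{i\in\N}$ is a pseudo Cauchy sequence of transcendental type in $L$
with limit $x$.
\end{theorem}

Along with it we prove its generalization and its algebraic counterpart,
\cite[Theorems 3 and 4]{DK}:

\begin{theorem}\label{MT1gen}
Let $(K(x)|K,v)$ be a transcendental extension of a henselian field. Suppose that
$(L'|K,v)$ is tame and that $(L'(x)|L',v)$ is weakly pure for some extension of $v$ from
$K(x)$ to $L'(x)$. Then all conclusions of Theorem~\ref{MT1} hold, and $L\subseteq L'$.
\end{theorem}

\begin{theorem}\label{MT2}
Let $(K(x)|K,v)$ be a tame algebraic extension of a henselian field. Then there are monic
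irreducible $Q_1,\ldots,Q_n\in K[X]$ which satisfy {\rm (i)--(vi)} and {\rm (x)} with
$S=\{1,\ldots,n\}$ and $\Omega=\emptyset$, and for which $a_n=x$.
\end{theorem}

In \cite{DK} the elements $a_i$ are built recursively from homogeneous approximations,
and a list of properties, several involving Krasner constants, is carried through the
recursion. Assertion (ix) is then drawn from \cite[Theorem 5.9]{Ku}. We obtain the fields
first and choose the elements afterwards, independently of one another. The fields are the
fixed fields of the stabilizers of the balls around $x$. They form a chain because the
balls are nested, and each of them meets its ball because one can average over the
stabilizer (Proposition~\ref{ball}). No homogeneous elements, Krasner constants or
ramification fields are needed, nor any theorem on the existence of immediate extensions.
We quote only Galois theory and the three textbook facts listed at the start of
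Section~\ref{sectprel}.

\smallskip
The two ingredients have a history. Approximating an algebraic element by averaging its
conjugates goes back to Ax \cite{Ax}. Khanduja characterized tame fields by such
approximations \cite{Kh1} and finite tame extensions by a property of the trace
\cite{Kh2}; see also \cite{SK}, and \cite[Lemma B.1]{DDMM} for centres of discs over local
fields. Thus the content of Lemmas~\ref{trace} and~\ref{average} is known, and we include
their proofs for completeness. For a tame algebraic element over a local field of
characteristic $0$, Gu\`ardia, Montes and Nart \cite[Proposition 2.7 and Corollary
2.9]{GMN}, extending work of Okutsu, showed by ramification theory that the best
approximations generate the fixed fields of such stabilizers. This is the closest
precedent for our chain; for henselian fields, see \cite{Mo}. Key polynomials are related
to minimal pairs in \cite{No} and to balls in \cite{NNP}, and Dutta \cite{D1,D2} bounds
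implicit constant fields in terms of minimal pairs. The contribution of the present paper
is to derive the three theorems in full from the combination of the two ingredients.

\section{Preliminaries}\label{sectprel}
The following facts hold for every valued field $(E,v)$, with $v$ extended to
$\widetilde E$; see \cite[Chapters 3 and 5]{EP}.
\sn
(V1) \ $v\widetilde E$ is the divisible hull of $vE$, and $\widetilde Ev$ is the algebraic
closure of $Ev$.
\sn
(V2) \ The extensions of $v$ from $E$ to $\widetilde E$ are the valuations $v\circ\rho$
with $\rho\in\operatorname{Aut}(\widetilde E|E)$.
\sn
(V3) \ $E^h$ consists of the elements of $\widetilde E$ that are separable over $E$ and
fixed by all $\tau\in\operatorname{Aut}(\widetilde E|E)$ with $v\circ\tau=v$.

\smallskip
From now on, $(K,v)$ is henselian and $(K(x)|K,v)$ is a simple extension, algebraic or
transcendental. We fix an extension of $v$ to $\widetilde{K(x)}$; in the situation of
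Theorem~\ref{MT1gen} we let it extend the given valuation of $L'(x)$. For
$K\subseteq E\subseteq\Kt$ we write $\Gal E:=\operatorname{Aut}(\Kt|E)$. As $K$ is
henselian, $v\sigma c=vc$ for all $\sigma\in\Gal K$ and $c\in\Kt$. We set
\[
\Gamma\>:=\>v(x-\Kt)\>,
\]
and call a subset of $\Gamma$ {\bf cofinal} if each $\gamma\in\Gamma$ is less than or equal
to one of its elements. Note that $\infty\in\Gamma$ if $x$ is algebraic over $K$.

\subsection{Tame extensions and traces}
\begin{lemma}\label{trace}
If $(M|K,v)$ is finite and tame, then there is $t\in M$ with $vt\geq0$ and
$v\Tr_{M|K}(t)=0$. In particular, $M|K$ is separable.
\end{lemma}
\begin{proof}
By (TE2) there is $t\in M$ with $vt\geq 0$ and $\Tr_{Mv|Kv}(tv)\neq0$. Let $\chi$ be the
characteristic polynomial of $t$ for $M|K$, and $\psi$ that of $tv$ for $Mv|Kv$. The roots
of $\chi$ have the form $\sigma t$ with $\sigma\in\Gal K$, and each such $\sigma$ induces
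an automorphism of $\Kt v|Kv$. So $\chi$ has integral coefficients, and all roots of its
reduction $\chi v$ are conjugate to $tv$ over $Kv$. Hence $\chi v$, like $\psi$, is a power
of the minimal polynomial of $tv$. Comparing degrees, (TE3) gives $\chi v=\psi^e$ with
$e=(vM:vK)$. Therefore $\Tr_{M|K}(t)$ has residue $e\Tr_{Mv|Kv}(tv)$, which is nonzero by
(TE1).
\end{proof}

\begin{lemma}\label{average}
Let $(M|K,v)$ be finite and tame, $E$ an intermediate field, and $c\in M$. Then $v(c-E)$
has a maximum, namely
\[
\mu\>:=\>\min\{v(\sigma c-c)\mid\sigma\in\Gal E\}\>.
\]
\end{lemma}
\begin{proof}
If $b\in E$ and $\sigma\in\Gal E$, then $\sigma c-c=\sigma(c-b)-(c-b)$ has value at least
$v(c-b)$. So $\mu$ is an upper bound for $v(c-E)$.

Take $t$ as in Lemma~\ref{trace} and put $s:=\Tr_{M|E}(t)$. Traces do not decrease values,
so $0\leq vs\leq v\Tr_{E|K}(s)=v\Tr_{M|K}(t)=0$. The element
$a:=s^{-1}\Tr_{M|E}(tc)$ of $E$ satisfies
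\[
a-c\>=\>s^{-1}\sum_\sigma(\sigma t)(\sigma c-c)\>,
\]
where $\sigma$ runs through the $E$-embeddings of $M$ in $\Kt$. Hence $v(c-a)\geq\mu$.
\end{proof}

\subsection{Pseudo Cauchy sequences and the set $\Gamma$}
We use the terminology of \cite{Ka}. A sequence $(y_\nu)_{\nu<\lambda}$ in a field $E$,
with $\lambda$ a limit ordinal, is a pseudo Cauchy sequence with limit $x$ if and only if
the values $v(x-y_\nu)$ increase strictly. It is of transcendental type if $vf(y_\nu)$ is
ultimately constant for each nonzero $f\in E[X]$.

\begin{lemma}\label{pcs}
Assume that $x$ is transcendental over $K$.
\sn
1) Let $K\subseteq E\subseteq\Kt$, and let $(y_\nu)_{\nu<\lambda}$ be a pseudo Cauchy
sequence in $E$ with limit $x$. It is of transcendental type if and only if the values
$v(x-y_\nu)$ are cofinal in $\Gamma$. In this case, $(E(x)|E,v)$ is immediate.
\sn
2) If $(K(x)|K,v)$ is valuation algebraic, then $\Gamma$ has no maximum.
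\end{lemma}
\begin{proof}
1): \ Each $c\in\Kt$ is of one of two kinds. Either $v(x-c)>v(x-y_\nu)$ for all $\nu$, and
then $v(y_\nu-c)=v(x-y_\nu)$ increases strictly. Or ultimately $v(x-y_\nu)>v(x-c)$, and
then ultimately $(y_\nu-c)/(x-c)$ has residue $1$, so that $v(y_\nu-c)=v(x-c)$.

If the values are not cofinal, then some $c$ is of the first kind. Splitting its minimal
polynomial $f$ over $E$ into linear factors, we see that $vf(y_\nu)$ ultimately increases
strictly. If they are cofinal, then every $c$ is of the second kind. So for each nonzero
$f\in E[X]$, the quotient $f(y_\nu)/f(x)$ ultimately has residue $1$. Thus the sequence is
of transcendental type, and every nonzero element of $E(x)$ is the product of an element
of $E$ and an element of residue $1$. The latter means that $(E(x)|E,v)$ is immediate.

\sn
2): \ By (V1), $\widetilde{K(x)}$ and $\Kt$ have the same value group and residue field.
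Given $a\in\Kt$, we can therefore find $d\in\Kt$ such that $(x-a)/d$ has residue $1$. Then
$v(x-a-d)>v(x-a)$.
\end{proof}

\section{Stabilizers of balls}
In this section we work under the following hypothesis:
\sn
{\bf (T)} \ $(L'|K,v)$ is a tame extension, and $v(x-L')$ is cofinal in $\Gamma$.
\sn
It holds with $L'=\Kt$ in Theorem~\ref{MT1}, and with $L'=K(x)$ in Theorem~\ref{MT2}. In
Theorem~\ref{MT1gen} it holds by the definition of ``weakly pure'' and part 1) of
Lemma~\ref{pcs}.

\subsection{The field of a ball}
For $\gamma\in\Gamma$, consider the ball
\[
B_\gamma\>:=\>\{c\in\Kt\mid v(x-c)\geq\gamma\}\>.
\]
Hypothesis (T) says that $L'$ meets every $B_\gamma$.

\begin{proposition}\label{ball}
For each $\gamma\in\Gamma$ there is a finite subextension $K_\gamma|K$ of $L'|K$ with the
following properties:
\sn
1) The stabilizer of $B_\gamma$ in $\Gal K$ is $\Gal K_\gamma$.
\sn
2) A field $E$ with $K\subseteq E\subseteq\Kt$ meets $B_\gamma$ if and only if
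$K_\gamma\subseteq E$.
\sn
3) If $a\in K_\gamma\cap B_\gamma$, then $K(a)=K_\gamma$, and the minimal polynomial $Q$ of
$a$ over $K$ is a key polynomial for $(K(x)|K,v)$ whose only maximal root is $a$.
\end{proposition}
\begin{proof}
1): \ Let $H$ be the stabilizer. For any $b\in B_\gamma$ we have
$B_\gamma=\{c\in\Kt\mid v(c-b)\geq\gamma\}$. Since $\Gal K$ preserves values, it follows
that for $\sigma\in\Gal K$,
\begin{equation}\label{stab}
\sigma\in H\;\Longleftrightarrow\;\sigma b\in B_\gamma\;\Longleftrightarrow\;
v(\sigma b-b)\geq\gamma\>.
\end{equation}
In particular, $\Gal K(b)\subseteq H$. Choose $c\in L'\cap B_\gamma$. Then $K(c)|K$ is
finite and tame, hence separable, and $\Gal K(c)\subseteq H$. By Galois theory,
$H=\Gal K_\gamma$ for a field $K_\gamma$ between $K$ and $K(c)$.

\sn
2): \ By (\ref{stab}), $v(\sigma c-c)\geq\gamma$ for all $\sigma\in\Gal K_\gamma$. So
Lemma~\ref{average} provides $a\in K_\gamma$ with $v(c-a)\geq\gamma$, that is, $K_\gamma$
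meets $B_\gamma$. Conversely, if $b\in E\cap B_\gamma$, then
$\Gal E\subseteq\Gal K(b)\subseteq\Gal K_\gamma$. As $K_\gamma|K$ is separable, this gives
$K_\gamma\subseteq E$.

\sn
3): \ We have $K(a)=K_\gamma$ by part 2). If a conjugate $\sigma a$ lies in $B_\gamma$,
then $\sigma\in\Gal K_\gamma$ by (\ref{stab}), so $\sigma a=a$. Hence $a$ is the only
maximal root of $Q$. If $f\in K[X]$ satisfies $\delta(f)\geq\delta(Q)$, then $f$ has a root
$b\in B_\gamma$, and part 2) yields $\deg f\geq[K(b):K]\geq[K_\gamma:K]=\deg Q$.
\end{proof}

The balls shrink as $\gamma$ grows, so by part 2), $\gamma\leq\gamma'$ implies
$K_\gamma\subseteq K_{\gamma'}$. Also, $K_{vx}=K$ because $0\in B_{vx}$. Being finite
extensions of $K$ that are totally ordered by inclusion, the distinct fields among the
$K_\gamma$ can be listed as
\begin{equation}\label{chain}
K\>=\>L_1\>\subsetneq\>L_2\>\subsetneq\>L_3\>\subsetneq\>\cdots\>,
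\end{equation}
indexed by an initial segment $S$ of $\N$. We put $L:=\bigcup_{i\in S}L_i\subseteq L'$.

\subsection{Balls and the implicit constant field}
\begin{proposition}\label{IC}
If $x$ is transcendental over $K$, then $\ic(K(x)|K,v)=L$.
\end{proposition}
\begin{proof}
By part 1) of Proposition~\ref{ball}, $\sigma\in\Gal K$ fixes $L$ elementwise if and only
if it stabilizes all the balls $B_\gamma$, that is, if and only if
\begin{equation}\label{dist}
v(x-\sigma c)\>=\>v(x-c)\quad\mbox{for all }c\in\Kt\>.
\end{equation}
Let $D$ be the group of all automorphisms of $\widetilde{K(x)}|K(x)$ that preserve $v$.
The restriction to $\Kt$ of each element of $D$ satisfies (\ref{dist}). Conversely, assume
that $\sigma$ satisfies (\ref{dist}), and extend it to an automorphism $\tau$ of
$\widetilde{K(x)}$ with $\tau x=x$. Since polynomials over $\Kt$ split into linear
factors, $v\circ\tau$ and $v$ agree on $\Kt(x)$. By (V2) there is an automorphism $\rho$ of
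$\widetilde{K(x)}|\Kt(x)$ with $v\circ\tau\rho=v$. Then $\tau\rho$ lies in $D$ and
restricts to $\sigma$.

Thus the image of $D$ in $\Gal K$ is $\Gal L$. An element of $\Kt$ has the same minimal
polynomial over $K(x)$ as over $K$. So by (V3), it lies in $K(x)^h$ if and only if it is
separable over $K$ and fixed by $\Gal L$. As $L|K$ is separable, these are exactly the
elements of $L$.
\end{proof}

\subsection{Balls and key polynomials}\label{sectkp}
For each $i\in S$, fix $\gamma_i\in\Gamma$ with $K_{\gamma_i}=L_i$.

\begin{lemma}\label{max}
If $i$ is not the last element of $S$, then $v(x-L_i)$ has a maximum. If $S$ has a last
element $n$, then $v(x-L_n)$ is cofinal in $\Gamma$.
\end{lemma}
\begin{proof}
We use part 2) of Proposition~\ref{ball}. If $i+1\in S$, then $B_{\gamma_{i+1}}$ contains
some $c\in L_{i+1}$, but no element of $L_i$. Hence $v(x-b)=v(c-b)$ for all $b\in L_i$, and
Lemma~\ref{average} gives the maximum. If $n$ is the last element, then $L_n$ contains
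every $K_\gamma$ and so meets every $B_\gamma$.
\end{proof}

Now we choose the roots. Whenever $v(x-L_i)$ has a maximum, we take $a_i\in L_i$ attaining
it; then $a_i\in B_{\gamma_i}$, because $L_i$ meets this ball. If this defines all $a_i$, we
set $\Omega:=\emptyset$. Otherwise, by Lemma~\ref{max}, the only remaining index is the last
element $n$ of $S$, and $v(x-L_n)$ is cofinal in $\Gamma$ and has no maximum. In this case
we take any $a_n\in L_n\cap B_{\gamma_n}$, and a sequence $(z_\nu)_{\nu<\lambda}$ in $L_n$
whose values $v(x-z_\nu)$ exceed $v(x-a_n)$, increase strictly, and are cofinal in
$\Gamma$. This is possible since every totally ordered set has a well-ordered cofinal
subset, and $\lambda$ is a limit ordinal since there is no maximum. We set
$\Omega:=\{\nu\mid\nu<\lambda\}$.

Let $Q_i$ and $Q_\nu$ be the minimal polynomials over $K$ of $a_i$ and $z_\nu$.

\begin{proposition}\label{kp}
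We have $K(a_i)=L_i$ for $i\in S$ and $K(z_\nu)=L_n$ for $\nu\in\Omega$, and assertions
{\rm (i)--(vii)} and {\rm (x)} of Theorem~\ref{MT1} hold.
\end{proposition}
\begin{proof}
Part 3) of Proposition~\ref{ball} applies to $a_i\in L_i\cap B_{\gamma_i}$ and to
$z_\nu\in L_n\cap B_{\gamma_n}$. It gives the equalities of fields, assertion (iii), and
the fact that all $Q_i$ and $Q_\nu$ are key polynomials. Now (ii) and (iv) follow from
(\ref{chain}). Assertion (v) holds because $B_{\gamma_{i+1}}$ contains $a_{i+1}$ but not
$a_i$. Assertion (vi) holds by the choice of the $a_i$, and (vii) follows from (vi) and
Lemma~\ref{max}.

To finish the proof of (i), take a nonconstant $f\in K[X]$, put $\gamma:=\delta(f)$, and
let $i$ be the index with $K_\gamma=L_i$. Since $f$ has a root in $B_\gamma$, we have
$\deg f\geq[L_i:K]=\deg Q_i$. If $v(x-L_i)$ has a maximum, then
$\gamma\leq v(x-a_i)=\delta(Q_i)$, because $L_i$ meets $B_\gamma$. If not, then $i=n$ and
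$\gamma\leq v(x-z_\nu)=\delta(Q_\nu)$ for some $\nu$, while $\deg Q_\nu=\deg Q_n$.

For (x), let $\delta_k$ be defined like $\delta$, with $a_k$ in place of $x$. If
$\deg f<\deg Q_k$, then every root $c$ of $f$ satisfies $v(x-c)<\delta(Q_k)=v(x-a_k)$, and
hence $v(a_k-c)=v(x-c)$. Thus $\delta_k(f)=\delta(f)<\infty$ for these $f$, while
$\delta_k(Q_k)=\infty$. So $Q_1,\ldots,Q_k$ are key polynomials for $(K(a_k)|K,v)$. As to
completeness, $Q_k$ serves for every $f$ with $\deg f\geq\deg Q_k$. For $f$ of smaller
degree, the polynomial provided by (i) is one of $Q_1,\ldots,Q_{k-1}$, and it serves for
$\delta_k$ as well.
\end{proof}

\subsection{Proof of the main theorems}
\mbox{ }\sn
{\it Proof of Theorems~\ref{MT1} and~\ref{MT1gen}:} \
Hypothesis (T) holds, so we can take the polynomials of Section~\ref{sectkp}.
Propositions~\ref{kp} and~\ref{IC} give all numbered assertions except (viii), as well as
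$\ic(K(x)|K,v)=L\subseteq L'$. Assertion (viii) follows from $K(z_\nu)=L_n=K(a_n)$ and part
1) of Lemma~\ref{pcs}.

Suppose that $S$ is finite and $\Omega=\emptyset$. Then by (vii), $\Gamma$ has a maximum
which is attained at $a_n\in L$. So $(L(x)|L,v)$ is weakly pure, and by part 2) of
Lemma~\ref{pcs}, $(K(x)|K,v)$ is not valuation algebraic.

Suppose that $S=\N$ or $\Omega\neq\emptyset$. Then $(a_i)_{i\in\N}$, respectively
$(z_\nu)_{\nu<\lambda}$, is a pseudo Cauchy sequence in $L$ with limit $x$. The values
$v(x-z_\nu)$ are cofinal in $\Gamma$ by construction. If $S=\N$, then so are the values
$v(x-a_i)$, since $K_\gamma=L_i$ implies $\gamma\leq v(x-a_i)$. By part 1) of
Lemma~\ref{pcs}, the sequence is of transcendental type, so $(L(x)|L,v)$ is weakly pure,
and this extension is immediate. As $L|K$ is algebraic, (V1) shows that $(K(x)|K,v)$ is
valuation algebraic.
\qed

\mn
{\it Proof of Theorem~\ref{MT2}:} \
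Here $B_\infty=\{x\}$, so the chain (\ref{chain}) ends with $L_n=K_\infty=K(x)$. The set
$v(x-L_n)$ has the maximum $\infty$. Hence $\Omega=\emptyset$ and $a_n=x$, and
Proposition~\ref{kp} gives the remaining assertions.
\qed

\begin{remark}
Conditions (TE1)--(TE3) were used only in Lemma~\ref{trace}. Without them, a ball need not
meet the fixed field of its stabilizer. Take $K=\mathbb Q_2$ with $v2=1$, and the extension
given by $v(x-c)=\min\{3/2,\,v(\sqrt2-c)\}$ for $c\in\Kt$. The ball $B_{3/2}$ contains both
$\sqrt2$ and $-\sqrt2$, so it is stable under $\Gal K$, but it has no point in $K$. Hence
every irreducible $Q$ with $\delta(Q)\geq\delta(X^2-2)=3/2$ has at least two maximal roots,
and (i) and (iii) cannot both hold.
\end{remark}

\end{document}
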